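\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\Hbar}{\overline{\mathbb{H}}{}^{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ow}{\overline{w}}
\newcommand{\BR}{\mathrm{m}^{BR}}
\newcommand{\BMS}{\mathrm{m}^{BMS}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}

\title{Directions in Hyperbolic Orbits from Counting in Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lutsko described the limiting fine-scale statistics of the directions in an orbit of a geometrically finite hyperbolic group, in any dimension, in terms of the Burger--Roblin measure. We give a short proof of his main theorem. It starts from the asymptotic number of orbit points in a large ball, which is already needed to fix the scale of the problem, and uses neither the frame flow nor the equidistribution of horospheres or spheres. The hypothesis of Zariski density is not needed, and geometric finiteness can be weakened to finiteness of the Bowen--Margulis--Sullivan measure.
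\end{abstract}

\maketitle

\section{Introduction}

An observer in hyperbolic space who looks at an orbit of a discrete group sees a set of directions. On a large scale this set is described by Patterson--Sullivan theory \cite{Patterson,Sullivan79,Roblin}. On a fine scale one asks how many directions fall in a small, randomly placed disk. For geometrically finite groups this was answered by Lutsko \cite{Lutsko}. We show that his answer follows by elementary means from the asymptotic count of orbit points in balls.

We prove the theorem in every dimension, but it is easiest to describe in the plane. Let $\Gamma<\operatorname{PSL}(2,\R)$ be non-elementary and geometrically finite, with critical exponent $\delta$, and let $w\in\half^2$. Mark on the unit circle the directions, seen from $\bi$, of the points of $\Gamma w$ at distance less than $t$. Let $p_t(r,L)$ be the probability that a uniformly placed arc of length $Le^{-t}$ contains exactly $r$ of them.

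\begin{theorem}[Lutsko]\label{thm:plane}
For each integer $r\ge1$ and each $L>0$, the quantity $e^{(1-\delta)t}p_t(r,L)$ converges as $t\to\infty$. The limit is continuous in $L$ and tends to $0$ as $L\to0$.
\end{theorem}

The full statement, with a formula for the limit, is Theorem~\ref{thm:main}.

For lattices, the pair correlation of directions was found by Boca, Popa and Zaharescu \cite{BPZ}, Kelmer and Kontorovich \cite{KK}, and Risager and S\"odergren \cite{RS}. Marklof and Vinogradov \cite{MV} obtained general local statistics from the equidistribution of large horospheres and spheres. The first examples in infinite volume are due to Zhang \cite{Zhang1,Zhang2}.

The proof in \cite{Lutsko} adapts that of \cite{MV}. It lifts the horospherical equidistribution theorem of Oh and Shah \cite{OS} to the frame bundle by means of Winter's mixing theorem \cite{Winter}, extends it to varying test functions and sets, treats an observer on the boundary, and then transfers the averages to spheres. One could shorten this by quoting the equidistribution of spheres from \cite{OS}, but that would only move the main step into a citation.

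Our proof has none of these steps. A disk containing exactly $r\ge1$ directions can be counted with weight $1/r$ at each of them. If the chosen direction comes from $\gamma w$, we apply $\gamma^{-1}$. The orbit is unchanged, the chosen point becomes $w$, and the observer moves from $o$ to $\gamma^{-1}o$. The rescaled probability thus becomes an average of a bounded function over the orbit of the \emph{observer}, and only the large-scale distribution of that orbit matters. We read this distribution off from the count in balls by a Laplace transform. The same weighting by $1/r$ then identifies the limit.

The closest precedents for this strategy are \cite{KK}, where pairs $\gamma,\gamma'$ are sorted by $\gamma^{-1}\gamma'$ following Boca, Pa\c{s}ol, Popa and Zaharescu, and the papers \cite{RZ,Zhang1}, which derive gap distributions for particular Fuchsian groups from bisector counting. Weighting by $1/r$ is a standard device in the theory of Palm measures. The Laplace transform step is Karamata's Tauberian method in a cone (compare \cite{Yakymiv04}). The approximation of a thin sector by a cuspidal cone, and the first moment bounds for continuity and truncation, are used as in \cite{MV,Lutsko}; we prove what we need of them.

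\medskip
\noindent\textbf{Plan of the paper}: Section 2 sets up notation and states the counting theorem and the main theorem. Section 3 finds the large-scale distribution of the orbit of the observer. Section 4 proves the main theorem.

\section{Statement of Main Result}

\subsection{Hyperbolic Half-Space}

Let $n\ge2$ and $\half^n=\{x+y\bi: x\in\R^{n-1},\ y>0\}$, with hyperbolic distance $d$, boundary $\partial\half^n=\R^{n-1}\cup\{\infty\}$ and compactification $\Hbar$. Let $G$ be the group of orientation-preserving isometries, $K$ the stabilizer of $\bi$, and $M<K$ the group of rotations about the vertical axis. Put $a_tz=e^tz$ and $n_+(x)z=z+x$. For $\xi\in\partial\half^n$, let $k_\xi$ be any element of $K$ with $k_\xi\infty=\xi$.

We identify a direction at $p\in\half^n$ with the endpoint of the corresponding ray. We write $\varphi_p(z)\in\partial\half^n$ for the direction of $z\neq p$, $\angle_p$ for the angle at $p$, and $\omega_p$ for the solid angle at $p$, normalized to have mass one. Then $g_*\omega_p=\omega_{gp}$ for $g\in G$. From $y\bi$, the boundary point $x$ is seen at angle $2\arctan(|x|/y)$ from the downward vertical, and
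\begin{equation}\label{eq:visual}
 d\omega_{y\bi}(x)=\frac1\Omega\Big(\frac{y}{y^2+|x|^2}\Big)^{n-1}dx,
 \qquad \Omega:=\int_{\R^{n-1}}\frac{dx}{(1+|x|^2)^{n-1}}.
\end{equation}
In particular, a disk of angular radius $\rho\to0$ has normalized solid angle
\begin{equation}\label{eq:disk}
 (1+o(1))\,\Omega^{-1}\vol\{x\in\R^{n-1}:|x|<\rho/2\}.
\end{equation}

\subsection{Measures and Orbit Counting}

Let $\Gamma<G$ be discrete and non-elementary, with critical exponent $\delta>0$. Let $\beta_\xi(p,q)=\lim_{z\to\xi}(d(p,z)-d(q,z))$. Fix a Patterson--Sullivan density, that is, a family of nonzero finite measures $\nu_p$ on the limit set with
\[
 \gamma_*\nu_p=\nu_{\gamma p}\quad(\gamma\in\Gamma),\qquad d\nu_q(\xi)=e^{\delta\beta_\xi(p,q)}\,d\nu_p(\xi).
\]
The measures $\omega_p$ satisfy the same rules with $n-1$ in place of $\delta$. We write $|\nu_p|$ for the mass of $\nu_p$, and $\nu_p(f)$ for the integral of $f$.

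Identify $G/M$ with the unit tangent bundle using the downward vector at $\bi$. Then $\alpha M$ has coordinates $\alpha^-=\alpha\infty$, $\alpha^+=\alpha0$ and $b=\beta_{\alpha^-}(\bi,\alpha\bi)$. The Bowen--Margulis--Sullivan and Burger--Roblin measures are
\begin{align*}
 d\BMS&=e^{\delta b}\,e^{\delta\beta_{\alpha^+}(\bi,\alpha\bi)}\,d\nu_\bi(\alpha^-)\,d\nu_\bi(\alpha^+)\,db,\\
 d\BR&=e^{\delta b}\,e^{(n-1)\beta_{\alpha^+}(\bi,\alpha\bi)}\,d\nu_\bi(\alpha^-)\,d\omega_\bi(\alpha^+)\,db.
\end{align*}
As measures on the unit tangent bundle they do not depend on the base point. We lift them to $G$ using the Haar probability measure on $M$. They are left $\Gamma$-invariant and so descend to $\Gamma\backslash G$. \emph{We assume throughout that the mass $|\BMS|$ of $\Gamma\backslash G$ is finite.} This holds whenever $\Gamma$ is geometrically finite \cite{Sullivan84}.

For $\alpha=k_\xi a_{-\tau}n_+(x)$ we have $\alpha^-=\xi$ and $b=-\tau$. The factor $e^{(n-1)\beta_{\alpha^+}(\bi,\alpha\bi)}d\omega_\bi(\alpha^+)$ is $d\omega_{\alpha\bi}(\alpha^+)$. By equivariance, its density in the variable $x$ is that of $\omega_{x+\bi}$ at the point $x$, which is $\Omega^{-1}$. Hence, for right $M$-invariant Borel functions $F\ge0$,
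\begin{equation}\label{eq:BR}
 \int_GF\,d\BR=\frac1\Omega\int_{\partial\half^n}\int_\R\int_{\R^{n-1}}
 F(k_\xi a_{-\tau}n_+(x))\,dx\;e^{-\delta\tau}d\tau\,d\nu_\bi(\xi).
\end{equation}

The following is the only asymptotic result about $\Gamma$ that we quote.

\begin{theorem}[Roblin]\label{thm:count}
For all $p,q\in\half^n$,
\[
 \lim_{t\to\infty}e^{-\delta t}\,\#\{\gamma\in\Gamma:d(p,\gamma q)<t\}=\frac{|\nu_p|\,|\nu_q|}{\delta\,|\BMS|}.
\]
\end{theorem}

This is \cite[Th\'eor\`eme 4.1.1]{Roblin} for the constant test function; see also \cite[Theorem C]{Link}. The hypothesis made there, that the length spectrum is non-arithmetic, is automatic in $\half^n$ \cite{Kim}. Roblin's proof uses mixing of the geodesic flow, and this is the only place where dynamics enters. A stronger form of the count, for sectors, is also an input to \cite{Lutsko}.

\subsection{Main Theorem}

Fix $w\in\half^n$, with orbit $\ow=\Gamma w$ and finite stabilizer $\Gamma_w$. For $g\in G$ and $s\in[0,\infty]$ consider the directions, listed with multiplicity,
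\[
 \mathcal P_{t,s}(g\ow):=\{\varphi_\bi(z):z\in g\ow,\ \max(t-s,0)<d(\bi,z)<t\}\subset\partial\half^n\cong S^{n-1}.
\]
For $\sigma>0$, let $\mathcal N_{t,s}(\sigma,v;g\ow)$ be the number of them in the open disk with center $v\in S^{n-1}$ and $\omega_\bi$-measure
\begin{equation}\label{eq:scale}
 \sigma\cdot\big(\#\mathcal P_{t,s}(g\ow)\big)^{-(n-1)/\delta}.
\end{equation}
Let $\mathcal B_\sigma\subset\R^{n-1}$ be the open ball of volume $\sigma$ about the origin. The cuspidal cone is
\[
 \cZ_0(s,\sigma):=\{x+y\bi:x\in\vartheta^{-1/\delta}\mathcal B_\sigma,\ 1\le y\le e^s\},
\]
where
\begin{equation}\label{eq:theta}
 \vartheta:=\Omega^{-\delta/(n-1)}\,\frac{(1-e^{-\delta s})\,|\nu_{g^{-1}\bi}|\,|\nu_w|}{\delta\,|\BMS|\,\#\Gamma_w}.
\end{equation}
When $s=0$ there are no directions, and we take $\mathcal N_{t,0}=0$ and $\cZ_0(0,\sigma)=\emptyset$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a Borel probability measure on $S^{n-1}$ with continuous density $\lambda'=d\lambda/d\omega_\bi$. For all $g\in G$, $r\in\Z_{>0}$, $s\in[0,\infty]$ and $\sigma\in(0,\infty)$, the limit
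\[
 E_s(r,\sigma;g\ow):=\lim_{t\to\infty}e^{(n-1-\delta)t}\,\lambda(\{v:\mathcal N_{t,s}(\sigma,v;g\ow)=r\})
\]
exists, and
\begin{equation}\label{eq:main}
 E_s(r,\sigma;g\ow)=\frac{C_\lambda}{|\BMS|}\,
 \BR(\{\alpha\in\Gamma\backslash G:\#(\alpha^{-1}\ow\cap\cZ_0(s,\sigma))=r\}),
\end{equation}
where $C_\lambda=\int\lambda'(g\xi)\,d\nu_{g^{-1}\bi}(\xi)$. The limit is jointly continuous in $(s,\sigma)\in(0,\infty]\times(0,\infty)$, and it tends to $0$ as $\sigma\to0$.
\end{theorem}

\begin{remark}
For Zariski dense, geometrically finite $\Gamma$ this is the main theorem of \cite[Section 2.3]{Lutsko}. We have adjusted three points in the definitions printed in the arXiv version.
\begin{enumerate}
\item The shell appears there as $s<d<t$. The cone $\cZ_0$, Section 4 of that paper and \cite{MV} all show that $t-s<d<t$ is meant.
\item The constant $\vartheta$ appears there as $|\nu_\bi|/(\delta|\BMS|)$, which changes when $\nu$ is rescaled. Its role is to convert the size of the disk into the width of the cone, and \eqref{eq:theta} is the value that does so.
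\item We have fixed the orientation of the reference vector, the mass of the Lebesgue density, and the Patterson--Sullivan measure in $C_\lambda$, so that \eqref{eq:main} holds with no further constant.
\end{enumerate}
Multiplicities are counted as in \cite{MV}. The last remark of Section 4 shows that ignoring them makes no difference. We do not treat the other results of \cite{Lutsko}, such as those on boundary observers, gaps, or test sets other than disks.
\end{remark}

\section{Equidistribution from Counting}

We use two standard facts about finite Borel measures $\mu_t,\mu$, as $t\to\infty$. Weak convergence is tested on bounded continuous functions.

\begin{enumerate}
\item[(A)] On $\R^m$, if the moment generating functions of $\mu_t$ and $\mu$ are finite in a fixed neighborhood of $0$, and the former converge there to the latter, then $\mu_t\to\mu$ weakly. This is the continuity theorem of Curtiss \cite{Curtiss} with the Cram\'er--Wold device.
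\item[(B)] On a separable metric space, let $\mu_t\to\mu$ weakly, and let $\Phi_t,\Phi$ be uniformly bounded Borel functions. Suppose that for $\mu$-almost every $u$ we have $\Phi_{t_j}(u_j)\to\Phi(u)$ whenever $t_j\to\infty$ and $\operatorname{supp}\mu_{t_j}\ni u_j\to u$. Then $\int\Phi_t\,d\mu_t\to\int\Phi\,d\mu$. This is Skorokhod's representation theorem \cite[Theorem 6.7]{Billingsley} followed by dominated convergence.
\end{enumerate}

Write $\mathsf D_u$ for the unit mass at $u$. The next lemma says that counting in balls about every center determines the distribution of directions.

\begin{lemma}\label{lem:laplace}
Let $(z_j)$ be a countable family in $\half^n$ with weights $c_j\ge0$, and let $c\ge0$. Suppose that
\begin{equation}\label{eq:hyp}
 e^{-\delta t}\sum_{d(q,z_j)<t}c_j\longrightarrow c\,|\nu_q|\qquad\text{for every }q\in\half^n.
\end{equation}
Then for every $p\in\half^n$, weakly on $\Hbar\times(0,\infty)$,
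\[
 e^{-\delta t}\sum_{d(p,z_j)<t}c_j\,\mathsf D_{(z_j,\;t-d(p,z_j))}\longrightarrow c\,d\nu_p(\xi)\,\delta e^{-\delta\tau}d\tau .
\]
\end{lemma}

\begin{proof}
Use the hyperboloid model in $\R^{n+1}$, with Lorentz form $\langle q,z\rangle=\cosh d(q,z)$. Then $\Hbar$ is the space of rays $[u]$ in the closed forward cone $\mathcal C$. Represent $\xi\in\partial\half^n$ by the null vector with $\langle p,\xi\rangle=1$. We have $\langle q,\xi\rangle=e^{\beta_\xi(q,p)}$, and so $|\nu_q|=\int\langle q,\xi\rangle^{-\delta}d\nu_p(\xi)$.

On $\mathcal C$, let $\mu_t=e^{-\delta t}\sum_jc_j\mathsf D_{2e^{-t}z_j}$, and let $\mu$ be the image of $c\,d\nu_p(\xi)\,\delta e^{-\delta\tau}d\tau$, $\tau\in\R$, under $(\xi,\tau)\mapsto e^{-\tau}\xi$. For $q\in\half^n$ and $\ell>0$, \eqref{eq:hyp} gives
\[
 \mu_t\{u:\langle q,u\rangle<\ell\}=e^{-\delta t}\sum_{2\cosh d(q,z_j)<\ell e^t}c_j
 \longrightarrow c\,|\nu_q|\,\ell^\delta=\mu\{u:\langle q,u\rangle<\ell\}.
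\]
The sum is empty for $\ell e^t\le2$, so the left side is $O_q(\ell^\delta)$ uniformly in $t$ and $\ell$. Integrating against $\kappa e^{-\kappa\ell}d\ell$, with $\kappa>0$, we obtain by dominated convergence
\[
 \int e^{-\langle\kappa q,u\rangle}d\mu_t(u)\longrightarrow\int e^{-\langle\kappa q,u\rangle}d\mu(u)<\infty .
\]
The vectors $\kappa q$ fill the interior of $\mathcal C$, which is a neighborhood of $p$. By (A), $e^{-\langle p,u\rangle}\mu_t\to e^{-\langle p,u\rangle}\mu$ weakly. Hence $\mu_t\to\mu$ on functions in $C_c(\mathcal C)$.

Given $F\in C_c(\Hbar\times(0,\infty))$, extended by zero, apply this to $u\mapsto F([u],-\log\langle p,u\rangle)$. Only points with $d(p,z_j)=t+O(1)$ contribute, and for these $-\log\langle p,2e^{-t}z_j\rangle=t-d(p,z_j)+O(e^{-2t})$. As $F$ is uniformly continuous, the asserted convergence holds on $F$. The total masses also converge, by \eqref{eq:hyp} with $q=p$, so the convergence is weak.
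\end{proof}

\begin{proposition}\label{prop:observer}
Let $o\in\half^n$, and let $f\ge0$ be continuous on $\Hbar$. Then, weakly on $\Hbar\times(0,\infty)$,
\[
 e^{-\delta t}\sum_{\substack{\gamma\in\Gamma\\ d(o,\gamma w)<t}}f(\gamma w)\,\mathsf D_{(\gamma^{-1}o,\;t-d(o,\gamma w))}
 \longrightarrow\frac{\nu_o(f)}{|\BMS|}\,d\nu_w(\xi)\,e^{-\delta\tau}d\tau .
\]
\end{proposition}

\begin{proof}
Fix $q\in\half^n$. By Theorem~\ref{thm:count}, the lemma applies to the points $\gamma q$ with weights $1$. Taking $p=o$, we get
\[
 e^{-\delta t}\sum_{d(o,\gamma q)<t}f(\gamma q)\longrightarrow\frac{\nu_o(f)}{\delta\,|\BMS|}\,|\nu_q| .
\]
Since $d(\gamma q,\gamma w)$ is constant, $f(\gamma q)-f(\gamma w)\to0$ as $\gamma\to\infty$ in $\Gamma$. We may therefore replace $f(\gamma q)$ by $f(\gamma w)$. The result is \eqref{eq:hyp} for the points $\gamma^{-1}o$ with weights $f(\gamma w)$. Apply the lemma again, with $p=w$.
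\end{proof}

\begin{remark}
The proposition itself is known: it is a form of the full statement of \cite[Th\'eor\`eme 4.1.1]{Roblin}. We have derived it to show that nothing beyond the count in balls is used.
\end{remark}

\section{Projection Statistics}

Applying $g^{-1}$, we look at $\ow$ from the point $o=g^{-1}\bi$. The random direction then has law $f\omega_o$ with $f=\lambda'\circ g$, and $C_\lambda=\nu_o(f)$. Extend $f$ to a continuous function $f\ge0$ on $\Hbar$.

We may also assume that $w=\bi$. Indeed, transporting $\Gamma$, $\nu$, $w$, $o$ and $f$ by $h\in G$ pushes $\BR$ and $\BMS$ forward by $\alpha\mapsto h\alpha$, and $(h\alpha)^{-1}h\ow=\alpha^{-1}\ow$.

Fix $r\ge1$, $s\in(0,\infty]$, $R>0$, and any angles $\rho_t$ with $e^t\rho_t\to2R$. By \eqref{eq:disk}, a disk of radius $\rho_t$ has solid angle $O(e^{-(n-1)t})$. An observer at $p$ who looks in the direction $\eta$ sees the window
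\[
 W_t(p,\eta):=\{z\in\half^n:\max(t-s,0)<d(p,z)<t,\ \angle_p(z,\eta)<\rho_t\}.
\]
Clearly $hW_t(p,\eta)=W_t(hp,h\eta)$ for $h\in G$. Put
\begin{align*}
 Q_t(s)&:=e^{(n-1-\delta)t}\int\one\big(\#(\ow\cap W_t(o,\eta))=r\big)\,f(\eta)\,d\omega_o(\eta),\\
 \cZ=\cZ(s,R)&:=\{x+y\bi:|x|<R,\ 1\le y\le e^s\},\\
 V(s,R)&:=\BR(\{\alpha\in\Gamma\backslash G:\#(\ow\cap\alpha\cZ(s,R))=r\}).
\end{align*}

\begin{theorem}\label{thm:windows}
The function $V$ is finite and continuous on $(0,\infty]\times(0,\infty)$, and $V(s,R)=O(R^{n-1})$. Moreover
\[
 \lim_{t\to\infty}Q_t(s)=\frac{\nu_o(f)}{|\BMS|}\,V(s,R).
\]
\end{theorem}

The proof needs one geometric fact: seen from high above, a window is almost a translate of $\cZ$.

\begin{lemma}\label{lem:window}
Let $s<\infty$ and $x\in\R^{n-1}$, and let $h_t\to h$ in $G$ along a sequence $t\to\infty$. If $\ow$ does not meet the boundary of $hn_+(x)\cZ$, then for all large $t$
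\[
 \ow\cap h_tW_t(e^t\bi,x)=\ow\cap hn_+(x)\cZ .
\]
\end{lemma}

\begin{proof}
Let $z=x'+y\bi$. Then $2\cosh d(e^t\bi,z)=e^ty^{-1}(1+e^{-2t}|z|^2)$. The geodesic from $e^t\bi$ to $z$ starts in the direction of the vector $2e^{-t}x'-(1-e^{-2t}|z|^2)\bi$, and this remains true for $y=0$. So, locally uniformly in $z\in\half^n$,
\[
 t-d(e^t\bi,z)\to\log y,\qquad e^t\angle_{e^t\bi}(z,x)\to2|x'-x| .
\]
It follows that any given point of $\ow$ lies, for large $t$, in both of the sets in question or in neither.

It remains to see that only finitely many points are involved. The window $W_t(e^t\bi,x)$ has diameter at most $s+2\rho_t\sinh t=O(1)$, and it contains $x+e^{s/2}\bi$ for large $t$. Thus the sets $h_tW_t(e^t\bi,x)$ and $hn_+(x)\cZ$ eventually lie in one compact set, which meets $\ow$ in a finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
In the first three steps $s$ is finite and $t>s$.

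\smallskip
\noindent\textbf{Step 1: Moving the observer.}
For $W\subset\half^n$, let $I(W)=1$ if $w\in W$ and $\#(\ow\cap W)=r$, and let $I(W)=0$ otherwise. Since $\ow$ is $\Gamma$-invariant, $I(\gamma^{-1}W)=1$ means that $W$ contains exactly $r$ orbit points and that $\gamma w$ is one of them. Therefore
\begin{equation}\label{eq:key}
 \one\big(\#(\ow\cap W)=r\big)=\frac1{r\,\#\Gamma_w}\sum_{\gamma\in\Gamma}I(\gamma^{-1}W).
\end{equation}
Define
\[
 \Phi_t(p):=e^{(n-1)t}\int I(W_t(p,\eta))\,d\omega_p(\eta).
\]
The integrand vanishes unless $\angle_p(w,\eta)<\rho_t$, so $\Phi_t$ is bounded uniformly in $p$ and large $t$.

Insert \eqref{eq:key}, with $W=W_t(o,\eta)$, in the definition of $Q_t(s)$. The term indexed by $\gamma$ vanishes unless $\gamma w\in W_t(o,\eta)$. In that case $\gamma w$ is within Euclidean distance $O(e^{-t})$ of $\eta$ in the ball model centered at $o$, so $f(\eta)=f(\gamma w)+o(1)$ uniformly. There are $O(e^{\delta t})$ terms. Replacing $\eta$ by $\gamma\eta$ in each of them gives
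\begin{equation}\label{eq:unfolded}
 Q_t(s)=\frac{e^{-\delta t}}{r\,\#\Gamma_w}\sum_{d(o,\gamma w)<t}f(\gamma w)\,\Phi_t(\gamma^{-1}o)+o(1).
\end{equation}

\smallskip
\noindent\textbf{Step 2: The limit of $\Phi_t$.}
Let $\xi\in\partial\half^n$ and $\tau>0$, and put $h=k_\xi a_{-\tau}$. Assume that no point of $h^{-1}\ow$ has height $1$ or $e^s$. For each $\xi$ this excludes only countably many $\tau$. We claim that if $p_t\to\xi$ and $\tau_t:=t-d(\bi,p_t)\to\tau$ along a sequence $t\to\infty$, then
\begin{equation}\label{eq:Phi}
 \Phi_t(p_t)\longrightarrow\Phi(\xi,\tau):=\frac1\Omega\int_{\R^{n-1}}I\big(k_\xi a_{-\tau}n_+(x)\cZ\big)\,dx .
\end{equation}
Since $\cZ$ is $M$-invariant, $\Phi$ does not depend on the choice of $k_\xi$.

Choose $k_t\to k_\xi$ in $K$ with $k_t\infty=\varphi_\bi(p_t)$, and put $h_t=k_ta_{-\tau_t}$. Then $h_t\to h$ and $p_t=h_t(e^t\bi)$. Substituting $\eta=h_tx$ and using \eqref{eq:visual}, we get
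\[
 \Phi_t(p_t)=\frac1\Omega\int_{\R^{n-1}}\frac{I\big(h_tW_t(e^t\bi,x)\big)}{(1+e^{-2t}|x|^2)^{n-1}}\,dx .
\]
The point $h_t^{-1}w=e^{\tau_t}\bi$ lies directly below $e^t\bi$. So the integrand vanishes unless $|x|<e^t\tan(\rho_t/2)=R+o(1)$. For $x$ outside a countable union of spheres of radius $R$, the set $h^{-1}\ow$ misses the side of $n_+(x)\cZ$, and by assumption it misses the top and the bottom. For such $x$ the integrand tends to $I(hn_+(x)\cZ)$, by Lemma~\ref{lem:window}. Dominated convergence proves \eqref{eq:Phi}.

\smallskip
\noindent\textbf{Step 3: Summing over the orbit.}
The integrand in \eqref{eq:Phi} makes sense for all $\tau\in\R$. It vanishes unless $-x+e^\tau\bi\in\cZ$, so $\Phi$ is bounded and is zero for $\tau<0$. By Step 2, fact (B) applies to the measures of Proposition~\ref{prop:observer}. Hence \eqref{eq:unfolded} converges, and by \eqref{eq:BR}
\begin{align*}
 \lim_{t\to\infty}Q_t(s)
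 &=\frac{\nu_o(f)}{|\BMS|}\cdot\frac1{r\,\#\Gamma_w}\int_{\partial\half^n}\int_\R\Phi(\xi,\tau)\,e^{-\delta\tau}d\tau\,d\nu_\bi(\xi)\\
 &=\frac{\nu_o(f)}{|\BMS|}\cdot\frac1{r\,\#\Gamma_w}\int_GI(\alpha\cZ)\,d\BR(\alpha)
 =\frac{\nu_o(f)}{|\BMS|}\,V(s,R).
\end{align*}
The last equality is \eqref{eq:key} with $W=\alpha\cZ$, integrated over $\Gamma\backslash G$.

\smallskip
\noindent\textbf{Step 4: Continuity, and the case $s=\infty$.}
For $\alpha=k_\xi a_{-\tau}n_+(x)$ we have $\alpha^{-1}w=-x+e^\tau\bi$. So for an $M$-invariant Borel set $\mathcal A\subset\half^n$, unfolding and \eqref{eq:BR} give
\begin{equation}\label{eq:siegel}
 \int_{\Gamma\backslash G}\#(\ow\cap\alpha\mathcal A)\,d\BR(\alpha)
 =\frac{|\nu_\bi|}{\Omega\,\#\Gamma_w}\int_{\mathcal A}\frac{dx\,dy}{y^{1+\delta}} .
\end{equation}
With $\mathcal A=\cZ(\infty,R)$, this bounds $V(s,R)$ by $O(R^{n-1})$. With $\mathcal A$ the symmetric difference of $\cZ(s,R)$ and $\cZ(s',R')$, it bounds $|V(s,R)-V(s',R')|$. As $y^{-1-\delta}$ is integrable on $[1,\infty)$, $V$ is continuous, including at $s=\infty$.

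Finally, compare $Q_t(\infty)$ with $Q_t(s)$ for finite $s$, using the same angles $\rho_t$. The two integrands agree unless $\eta$ is within angle $\rho_t$ of an orbit point $z$ with $0<d(o,z)\le t-s$. There are $O(e^{\delta(t-s)})$ such points, and each accounts for a solid angle $O(e^{-(n-1)t})$. Thus $|Q_t(\infty)-Q_t(s)|=O(e^{-\delta s})$, uniformly in $s$ and large $t$. Let $t\to\infty$ and then $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:plane}]
For $s=0$ both sides of \eqref{eq:main} vanish. For $s>0$, Theorem~\ref{thm:count} gives
\[
 \#\mathcal P_{t,s}(g\ow)\sim\Omega^{\delta/(n-1)}\vartheta\,e^{\delta t}.
\]
The disk in \eqref{eq:scale} therefore has measure asymptotic to $\Omega^{-1}\sigma\vartheta^{-(n-1)/\delta}e^{-(n-1)t}$. By \eqref{eq:disk}, its angular radius $\rho_t$ satisfies $e^t\rho_t\to2R$, where $R$ is the radius of $\vartheta^{-1/\delta}\mathcal B_\sigma$. Then $\cZ(s,R)=\cZ_0(s,\sigma)$, and Theorem~\ref{thm:windows} gives \eqref{eq:main}. The radius $R$ is continuous in $(s,\sigma)\in(0,\infty]\times(0,\infty)$ and tends to $0$ with $\sigma$, so the remaining assertions follow from those about $V$.

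Theorem~\ref{thm:plane} is Theorem~\ref{thm:windows} with $n=2$, $f=1$, $s=\infty$ and $R=L/4$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} is unchanged if repeated directions are listed only once. First let $s<\infty$, and suppose that distinct orbit points $\gamma w$ and $\gamma w'$ in the shell have the same direction from $o$. Then $d(w,w')<s$, and $\gamma^{-1}o$ lies on the geodesic through $w$ and $w'$. There are finitely many such geodesics, and $\nu_w$ has no atoms \cite{Sullivan84,Roblin}. By Proposition~\ref{prop:observer} with $f=1$, this happens for $o(e^{\delta t})$ elements $\gamma$. For $s=\infty$, set aside the $O(e^{\delta(t-S)})$ points within distance $t-S$ of $o$, and then let $S\to\infty$. In both cases, removing repetitions deletes $o(e^{\delta t})$ directions. This does not change the limit of $e^t\rho_t$, and it changes $Q_t(s)$ by $o(1)$, as in Step 4.
\end{remark}

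\end{document}
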